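\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\cT{\mathcal T}
\newcommand\cN{\mathcal N}
\newcommand\cG{\mathcal G}
\newcommand\bY{\mathbf Y}
\newcommand\bZ{\mathbf Z}
\newcommand\bu{\mathbf u}
\newcommand\hbmu{\boldsymbol{\hat\mu}}

\begin{document}

\title[Fringe subtrees via cumulants]
{Normal limit laws for fringe subtrees in $m$-ary search trees and
preferential attachment trees via cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

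\begin{abstract}
Holmgren, Janson and \v Sileikis proved that fringe subtree counts are
jointly asymptotically normal in random $m$-ary search trees with
$m\le26$ and in linear preferential attachment trees. We give a short,
self-contained proof that also yields the explicit means and the
non-singularity of the covariance matrices. It rests on one observation:
when a structure splits into pieces whose sizes add up exactly, the linear
parts of all cumulants cancel from the recurrence. The same argument gives
their normal limit law for protected nodes.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{fringe subtree} $T(v)$ of a rooted tree $T$ is formed by the node
$v$ together with everything below it. This paper concerns the number of
fringe subtrees of each fixed shape in random $m$-ary search trees and in
linear preferential attachment trees; both models are described in
Section~\ref{Strees}.

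Holmgren, Janson and \v Sileikis \cite{HJS} showed that these numbers have
a joint normal limit, provided $m\le26$ in the first model. They encode the
tree as a P\'olya urn whose colours are small trees, and find its
eigenvalues by induction over a chain of urns. They then apply the limit
theorem for urns in \cite{J04}, the results on means and variances of urns
in \cite{J20}, and the branching process analysis in \cite{HJ17}. We
reprove their theorems without any of these tools.

Our idea is the following. A search tree with $N$ gaps splits at the root
into subtrees whose numbers of gaps add up to exactly $N$. Hence the
recurrence for the moment generating function of a subtree count is
unchanged if we multiply that function by $e^{-Nc(t)}$, for an
\emph{arbitrary} power series $c(t)$. Choosing the coefficients of $c(t)$
one at a time shows that the $r$th cumulant is $c_rN+O(N^{r\gamma})$ for
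some $\gamma<\frac12$, and the normal limit follows. Mean, variance and
higher cumulants are all handled by the same induction step. That step
needs only an $O$-estimate for one scalar recurrence, which does not depend
on the shapes being counted.

Several special cases were known before \cite{HJS}; see
\cite{Devroye,HJ15} for binary search trees and recursive trees, and
\cite{Fuchs} for subtree sizes in increasing trees. The closest predecessors
of our proof are the moment proofs of Chern and Hwang \cite{CH}, for the
number of nodes of an $m$-ary search tree, and of Fill and Kapur \cite{FK},
for tolls that depend only on the subtree size. They centre at a linear
function, use transfer theorems to find the leading term of each moment,
and match the result with the Gaussian moments. Ralaivaosaona and Wagner
\cite{RW} treat a wide class of tolls on preferential attachment trees by
moments and singularity analysis. With cumulants there are no leading terms
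to compute or match. Other routes from a recurrence to normality start from
expansions of the mean and variance, and then compare generating functions
with Gaussian ones \cite{Pittel,Hwang} or use the contraction method
\cite{NR}. For general split trees, the recent paper \cite{HIJ} gives
means and weak laws, and leaves normality as a conjecture.

Some of our ingredients are borrowed. Identity \eqref{total} is the law of
total cumulance \cite{Brillinger}. Lemma~\ref{Lmary} is a crude form of the
transfer theorems in \cite{CH,FK}, and removing one linear factor at a time
is the method of \cite{CH,CHT}. The decomposition in Section~\ref{Sslots}
is of the kind used for urns by Knape and Neininger \cite{KN}, and dividing
the weight between nodes and edges is familiar from \cite{KR}. The
comparison of two trees in Lemma~\ref{Lfringe} is a variant of the one in
\cite{HJ15,HJS}. We have not found the induction in
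Proposition~\ref{Pcum} in the literature. The only theorems we use without
proof are the method of moments and the Cram\'er--Wold device.

\subsection{Composition of the paper}
Section~\ref{Strees} defines the trees, Section~\ref{Smain} states the
theorems, and Section~\ref{Stools} contains the general tools. Fringe
subtrees are treated in Sections~\ref{Ssplit}--\ref{Sproof1} for search
trees and in Sections~\ref{Sslots}--\ref{Sproof2} for preferential
attachment trees. Section~\ref{Sproof3} deals with protected nodes.
Appendix~\ref{Aroots} verifies the classical fact about a polynomial that
accounts for the bound $m\le26$.

\section{The random trees}\label{Strees}

\subsection{$m$-ary search trees}
Fix $m\ge2$. A sequence of at most $m-2$ distinct keys is stored in a
single node. For a longer sequence, the root stores the first $m-1$ keys.
These cut the real line into $m$ intervals, and the later keys in the $i$th
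interval form, recursively, the $i$th subtree of the root. A node without
keys is \emph{external}, and all other nodes are \emph{internal}. The
\emph{size} of a tree is its number of keys, and a tree of size $n$ has
$n+1$ \emph{gaps}. We write $\cT_n$ for the tree built from a uniformly
random permutation of $\{1,\dots,n\}$.

The values of the keys are ignored, but the number of keys in each node is
part of the tree. Trees may be regarded as unordered, ordered or labelled.
In the last case each key carries its arrival time, and only the relative
order of these times matters. Labelled ordered trees of size $n$
correspond bijectively to permutations.

\subsection{Linear preferential attachment trees}
Let $w_k=\chi k+\rho$, with $w_0,w_1>0$. If $\chi<0$, we require
$\rho/|\chi|$ to be an integer, which is then the maximal out-degree. The
tree $\Lambda_1$ is a single node. To get $\Lambda_{n+1}$, give a new child
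to a node of $\Lambda_n$, where a node of out-degree $k$ is chosen with
probability proportional to $w_k$. Here the \emph{size} of a tree is its
number of nodes. Put
\[
 \kappa:=\frac{\rho}{\chi+\rho}.
\]
Rescaling the weights changes nothing, so we assume $\chi+\rho=1$. Then
$\rho=\kappa$, and every tree of size $n$ has total weight
\[
 W_n:=n+\kappa-1 .
\]
The tree may be unordered, ordered by age, ordered uniformly at random
(independently at each node), or labelled by arrival times.

\begin{rem}
The proofs cover all these versions of both models, and $T=T'$ means that
$T$ and $T'$ are isomorphic in the chosen sense. We consider only trees
that occur with positive probability. When $\chi<0$ this excludes trees
with too large an out-degree, whose counts are identically zero.
\end{rem}

\section{Main results}\label{Smain}

The three theorems below are Theorems 3.2, 3.7 and 3.9 in the first arXiv
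version of \cite{HJS}. Let $X_n^T$ be the number of fringe subtrees
isomorphic to $T$ in $\cT_n$ or $\Lambda_n$, and let $Y_{n,k}$ be the
number of fringe subtrees of size $k$. Write $H_m:=1+\frac12+\dots+\frac1m$.

\subsection{Fringe subtrees in random $m$-ary search trees}

\begin{thm}\label{Tmary}
Let $2\le m\le26$, and let $T^1,\dots,T^d$ be distinct $m$-ary search
trees, of sizes $k_1,\dots,k_d$. Put
$\bY_n:=(X_n^{T^1},\dots,X_n^{T^d})$ and
\begin{equation}\label{mu1}
 \hbmu:=\biggl(\frac{\P(\cT_{k_i}=T^i)}{(H_m-1)(k_i+1)(k_i+2)}\biggr)_{i=1}^d .
\end{equation}
Then $\E\bY_n=n\hbmu+o(n^{1/2})$, the limit
$\Sigma:=\lim_n\Cov(\bY_n)/n$ exists, and
\[
 n^{-1/2}(\bY_n-\E\bY_n)\dto\cN(0,\Sigma).
\]
In particular, one may centre at $n\hbmu$ instead. If all $k_i\ge1$, then
$\Sigma$ is non-singular.
\end{thm}

\subsection{Protected nodes in random $m$-ary search trees}
A \emph{leaf} is an internal node without internal children. An internal
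node is \emph{protected} if neither it nor any of its children is a leaf.

\begin{thm}\label{Tprot}
Let $2\le m\le26$, and let $Z_n$ count the protected nodes of $\cT_n$. Put
\begin{equation}\label{mu2}
 \mu:=\frac1{m(H_m-1)}\sum_{\ell=0}^{m-1}\frac{m!}{(m-\ell)!}\cdot
 \frac{(m(m-\ell))!}{(m(m-\ell)+\ell+1)!}.
\end{equation}
Then $\E Z_n=\mu n+o(n^{1/2})$, and
$n^{-1/2}(Z_n-\E Z_n)\dto\cN(0,\sigma^2)$ for some $\sigma^2>0$.
\end{thm}

\subsection{Fringe subtrees in preferential attachment trees}

\begin{thm}\label{Tpref}
Let $\Lambda^1,\dots,\Lambda^d$ be distinct trees, of sizes
$k_1,\dots,k_d$. For the tree $\Lambda_n$, put
$\bZ_n:=(X_n^{\Lambda^1},\dots,X_n^{\Lambda^d})$ and
\begin{equation}\label{mu3}
 \hbmu:=\biggl(\frac{\kappa\,\P(\Lambda_{k_i}=\Lambda^i)}
 {(k_i+\kappa-1)(k_i+\kappa)}\biggr)_{i=1}^d .
\end{equation}
Then $\E\bZ_n=n\hbmu+O(1)$, the limit $\Sigma:=\lim_n\Cov(\bZ_n)/n$ exists
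and is non-singular, and
\[
 n^{-1/2}(\bZ_n-\E\bZ_n)\dto\cN(0,\Sigma).
\]
In particular, one may centre at $n\hbmu$ instead.
\end{thm}

\begin{rem}
The proofs give convergence of all moments in the three theorems. Summing
over the trees of size $k$ gives a normal limit for $Y_{n,k}$ in both
models, with positive variance for every $k\ge1$.
\end{rem}

\section{General tools}\label{Stools}

\subsection{Splitting rules and cumulants}
Consider a set of \emph{states} $s$, each with a size $|s|>0$, such that
only finitely many states have size below any given bound. A
\emph{splitting rule} assigns to all but finitely many $s$ a random list
of states $s_1,\dots,s_M$, called its \emph{pieces}, where $M$ is fixed and
\begin{equation}\label{add}
 |s_1|+\dots+|s_M|=|s|.
\end{equation}
We say that the rule \emph{transfers} the exponent $\beta>0$ if, for every
real function $a$ on the states,
\[
 a(s)=\E\sum_i a(s_i)+O(|s|^\beta)
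 \quad\Longrightarrow\quad
 a(s)=c|s|+O(|s|^\beta)\ \text{ for some constant $c$}.
\]

For each $s$, let $X_s$ be a bounded random variable, and let $C_r(s)$ be
its $r$th cumulant. We say that $(X_s)$ \emph{follows} the rule if, for all
but finitely many $s$, there is a $\sigma$-field $\cG_s$ determining the
pieces such that, for each $r\ge1$,
\begin{equation}\label{follow}
 \text{the $r$th conditional cumulant of $X_s$ given $\cG_s$ is }
 \sum_iC_r(s_i)+O(1).
\end{equation}
The implied constant may depend on $r$, but is non-random and independent
of $s$. For example, \eqref{follow} holds if, given the pieces, $X_s$ is a
sum of independent copies of $X_{s_1},\dots,X_{s_M}$ and a uniformly
bounded function of the pieces.

\begin{prop}\label{Pcum}
Let $0<\gamma<\frac12$, and suppose that $(X_s)$ follows a rule that
transfers $r\gamma$ for every integer $r\ge1$. Then there are constants
$c_r$ with
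\begin{equation}\label{cum}
 C_r(s)=c_r|s|+O(|s|^{r\gamma}),\qquad r\ge1.
\end{equation}
Moreover, $|s|^{-1/2}(X_s-\E X_s)\dto\cN(0,c_2)$ as $|s|\to\infty$, with
convergence of all moments.
\end{prop}

\begin{proof}
We work with formal power series. Let $L_s(t):=\sum_{r\ge1}C_r(s)t^r/r!$,
so that $e^{L_s(t)}=\E e^{tX_s}$. Conditioning on $\cG_s$ gives
\begin{equation}\label{total}
 \exp L_s(t)=\E\exp\Bigl(\sum_iL_{s_i}(t)+\tau_s(t)\Bigr),
\end{equation}
where $\tau_s$ has no constant term and each of its coefficients is $O(1)$.

Let $r\ge1$, assume \eqref{cum} for all orders below $r$, and put
\[
 R_s(t):=L_s(t)-|s|\sum_{j<r}c_jt^j/j!.
\]
By \eqref{add}, the identity \eqref{total} remains true with $R$ in place
of $L$. In both exponents, the coefficient of $t^j$ is then
$O(|s|^{j\gamma})$ for $j<r$. The coefficient of $t^r$ in
$\exp(\sum_{j\ge1}x_jt^j)$ is $x_r$ plus a linear combination of products
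$x_{j_1}\cdots x_{j_l}$ with $l\ge2$ and $j_1+\dots+j_l=r$. In our case
each such product is $O(|s|^{r\gamma})$. Comparing coefficients of $t^r$
therefore gives
\[
 C_r(s)=\E\sum_iC_r(s_i)+O(|s|^{r\gamma}),
\]
and \eqref{cum} follows because the rule transfers $r\gamma$.

Since $\gamma<\frac12$, we get $C_2(s)/|s|\to c_2$ and
$C_r(s)/|s|^{r/2}\to0$ for $r\ge3$. The method of moments completes the
proof.
\end{proof}

\subsection{A first-order recurrence}
For a complex sequence $x(N)$, $N\ge1$, define
\[
 Dx(N):=N\bigl(x(N+1)-x(N)\bigr).
\]
Note that
\begin{equation}\label{tele}
 \frac{(D-1)x(N)}{N(N+1)}=\frac{x(N+1)}{N+1}-\frac{x(N)}N .
\end{equation}

\begin{lem}\label{Lfirst}
Let $\beta>0$ and suppose that $(D-\lambda)x(N)=O(N^\beta)$.
\begin{enumerate}
\item[(i)] If $\Re\lambda<\beta$, then $x(N)=O(N^\beta)$.
\item[(ii)] If $\lambda=1\ne\beta$, then $x(N)=cN+O(N^\beta)$ for some $c$.
\end{enumerate}
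\end{lem}

\begin{proof}
(i) We have $x(N+1)=(1+\lambda/N)x(N)+O(N^{\beta-1})$. Put
$y(N):=|x(N)|/N^\beta$ and fix $0<\delta<\beta-\Re\lambda$. For some $C$
and all large $N$,
\[
 y(N+1)\le(1-\delta/N)\,y(N)+C/N\le\max\{y(N),C/\delta\}.
\]
Hence $y$ is bounded.

(ii) For $\beta>1$ use (i). For $\beta<1$, the increments of $x(N)/N$ are
$O(N^{\beta-2})$ by \eqref{tele}, so $x(N)/N=c+O(N^{\beta-1})$.
\end{proof}

\subsection{Additive functionals}
Let $f$ be a real function on trees that vanishes on all trees of size
greater than some $K\ge1$, and put
\begin{equation}\label{F}
 F(T):=\sum_{v\in T}f(T(v)).
\end{equation}
In a search tree the sum includes the external nodes. Every linear
combination of fringe subtree counts has this form.

\begin{lem}\label{Lfringe}
The following statements hold for $\cT_n$, and likewise for $\Lambda_n$.
\begin{enumerate}
\item[(i)] If $T$ has size $k$, then $\E X_n^T=\P(\cT_k=T)\E Y_{n,k}$.
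\item[(ii)] Suppose that $f\not\equiv0$ and, in the case of search trees,
that $f$ vanishes on the tree of size $0$. Then there are $k$ and
$\delta>0$ such that $\Var F(\cT_n)\ge\delta\E Y_{n,k}$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The fringe subtrees of size $k$ are disjoint. Condition on their positions,
on their sets of arrival times, and on the rest of the labelled tree. They
are then independent copies of $\cT_k$ (or $\Lambda_k$). Indeed, the
labelled search tree is uniformly distributed, and the probability of a
labelled preferential attachment tree of given size is proportional to a
product of factors $w_0\cdots w_{j-1}$, one for each node, where $j$ is the
out-degree. (For random orders, divide this factor by $j!$.) This proves
(i). If $k\ge K$, then $f$ vanishes at all proper ancestors of these
subtrees. Taking the expectation of the conditional variance, we get
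\[
 \Var F(\cT_n)\ge\E Y_{n,k}\cdot\Var F(\cT_k).
\]

It remains to find $k\ge K$ such that $F$ is not constant on trees of size
$k$. In every size there is a path (disregarding external nodes), and
$|F|\le K\max|f|$ on paths. Let $T$ be a smallest tree with $f(T)\ne0$, so
that $F(T)\ne0$. Take any tree $S_0$ of size greater than $K$, and let
$S_{j+1}$ be a tree whose root has $T$ and $S_j$ as its only non-empty
subtrees. Then $F(S_j)=F(S_0)+jF(T)$. For large $j$, this differs from the
value of $F$ on a path of the same size.
\end{proof}

\section{A splitting rule for random $m$-ary search trees}\label{Ssplit}

The states are the integers $N\ge1$. The state $N$ has size $N$ and stands
for the tree $\cT_{N-1}$, which has $N$ gaps. If $N\ge m$, the keys in the
root form a uniformly random $(m-1)$-subset of $\{1,\dots,N-1\}$. They cut
$[0,N]$ into intervals of lengths $N_1,\dots,N_m$, and these lengths are
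the pieces. Thus $(N_1,\dots,N_m)$ is a uniformly random composition of
$N$. Given the pieces, the subtrees of the root are independent copies of
$\cT_{N_1-1},\dots,\cT_{N_m-1}$.

Let
\[
 \phi_m(\lambda):=(\lambda+1)(\lambda+2)\cdots(\lambda+m-1)-m!.
\]
For $m\le26$, the root $1$ of $\phi_m$ is simple and all other roots have
real part less than $\frac12$; see \cite{MP,FK} or Appendix~\ref{Aroots}.
We may therefore fix $\gamma\in(\frac13,\frac12)$ larger than the real
parts of these other roots. Note that no multiple $r\gamma$ equals $1$.

\begin{lem}\label{Lmary}
Let $2\le m\le26$. The rule above transfers every $\beta\ge\gamma$ with
$\beta\ne1$. More precisely, given a real sequence $a$, let
\begin{equation}\label{b}
 b(N):=\begin{cases}a(N),&N<m,\\ a(N)-m\E a(N_1),&N\ge m.\end{cases}
\end{equation}
If $b(N)=O(N^\beta)$, then $a(N)=cN+O(N^\beta)$ for some $c$. If also
$\beta<1$, then
\begin{equation}\label{c}
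 c=\frac1{H_m-1}\sum_{N\ge1}\frac{b(N)}{N(N+1)}.
\end{equation}
\end{lem}

\begin{proof}
Let $a_0:=a$. For $1\le j<N$, let $a_j(N)$ be the expected value of $a$ at
the minimum of a uniformly random $j$-subset of $\{1,\dots,N-1\}$. For
$N\le j$, let $a_j(N):=0$. Then $b=a-ma_{m-1}$.

For $N\ge j\ge1$, a random $j$-subset of $\{1,\dots,N\}$ contains $N$ with
probability $j/N$. Hence
$a_j(N+1)=\frac jNa_{j-1}(N)+(1-\frac jN)a_j(N)$, that is,
\begin{equation}\label{step}
 (D+j)a_j=ja_{j-1}.
\end{equation}
This also holds for $N<j$, where both sides vanish. Applying \eqref{step}
for $j=m-1,\dots,1$ gives
\[
 \phi_m(D)a_{m-1}=(m-1)!\,a-m!\,a_{m-1}=(m-1)!\,b=O(N^\beta).
\]
Factor $\phi_m(D)$. Remove the $m-2$ factors other than $D-1$ one at a
time by Lemma~\ref{Lfirst}(i), and then apply Lemma~\ref{Lfirst}(ii). This
shows that $a_{m-1}$ has the form $cN+O(N^\beta)$, and hence so does
$a=ma_{m-1}+b$.

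Now let $\beta<1$ and $U:=a_1+\dots+a_{m-1}$. By \eqref{step},
$(D-1)a_j=ja_{j-1}-(j+1)a_j$, and summing over $j$ gives $(D-1)U=b$. Since
$U(1)=0$, \eqref{tele} shows that the series in \eqref{c} equals
$\lim U(N)/N$. The minimum that defines $a_j(N)$ has mean $N/(j+1)$, so
$a_j(N)/N\to c/(j+1)$. Thus $\lim U(N)/N=c(H_m-1)$.
\end{proof}

\section{Proof of Theorem \ref{Tmary}}\label{Sproof1}

Fix $\bu=(u_1,\dots,u_d)\in\mathbb R^d$, and let
$f(T):=\sum_iu_i\mathbf 1\{T=T^i\}$. Then $\bu\cdot\bY_n=F(\cT_n)$. Put
$X_N:=F(\cT_{N-1})$. For large $N$ the root contributes nothing to
\eqref{F}, so given the pieces, $X_N$ is a sum of independent copies of
$X_{N_1},\dots,X_{N_m}$. By Lemma~\ref{Lmary} and Proposition~\ref{Pcum},
\[
 \E F(\cT_n)=c_1n+O(n^\gamma),\qquad \Var F(\cT_n)=c_2n+O(n^{2\gamma}),
\]
and $n^{-1/2}(F(\cT_n)-\E F(\cT_n))\dto\cN(0,c_2)$. Since $\bu$ is
arbitrary, $\Cov(\bY_n)/n$ converges to a matrix $\Sigma$ with
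$\bu'\Sigma\bu=c_2$. The Cram\'er--Wold device gives the joint normal
limit.

For $a(N)=\E X_N$, the sequence \eqref{b} is $b(N)=\E f(\cT_{N-1})$. Hence
\eqref{c} yields $c_1=\bu\cdot\hbmu$, with $\hbmu$ as in \eqref{mu1}. So
$\E\bY_n=n\hbmu+O(n^\gamma)$.

Applied to the list of all trees of size $k$, this last formula shows that
$\E Y_{n,k}/n$ has a positive limit for every $k$. If all $k_i\ge1$ and
$\bu\ne0$, then Lemma~\ref{Lfringe}(ii) gives $\bu'\Sigma\bu>0$. \qed

\section{A splitting rule for preferential attachment trees}\label{Sslots}

The root of $\Lambda_n$ may have large degree, so we split at the first
step of the growth process instead. Divide the weight of each node into
\emph{slots}. A step then consists of choosing a slot with probability
proportional to its weight, and giving a child to its owner.

The slots have types $1,\dots,q$, with weights
$\alpha_1,\dots,\alpha_q\in(0,1]$ that sum to $1$. A chosen slot of type
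$i$ is replaced by $q+1$ \emph{successors}, numbered $0,\dots,q$. Successor
$0$ has type $i$, and successor $j\ge1$ has type $j$. The weights and the
owners are as follows.
\begin{itemize}
\item If $\chi>0$, take $q=2$, $\alpha_1=\rho$ and $\alpha_2=\chi$. If
$\chi=0$, take $q=1$ and $\alpha_1=\rho=1$. Successor $1$ goes to the
child, and the others stay with the parent.
\item If $\chi<0$, then $\chi=-1/q$ for an integer $q\ge1$. Take all
$\alpha_j=1/q$. All the successors go to the child.
\end{itemize}
In each case the child receives weight $\rho$ and the weight of the parent
changes by $\chi$, as required.

The state $(i,n)$, where $n\ge0$, stands for $n$ steps of this process,
started from an auxiliary node that owns a single slot of type $i$. Its
size is the total weight $n+\alpha_i$. For $n\ge1$, the first step creates
$q+1$ successors, and each of them starts a subprocess. Let $n_j$ be the
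number of steps made in subprocess $j$. The pieces are
\[
 (i,n_0),\ (1,n_1),\ \dots,\ (q,n_q),
\]
and \eqref{add} holds since $n_0+\dots+n_q=n-1$.

The total weight of a subprocess grows by exactly $1$ at each of its steps.
Consequently, given the allocation of steps to subprocesses, the
subprocesses are independent copies of the processes belonging to the
pieces. Furthermore, each allocation has a probability given by a product
of rising factorials. Summing over allocations and writing
$p_\alpha(n):=[z^n](1-z)^{-\alpha}$, we obtain
\begin{equation}\label{law}
 \P(n_0,\dots,n_q)=
 \frac{p_{\alpha_i}(n_0)\,p_{\alpha_1}(n_1)\cdots p_{\alpha_q}(n_q)}
      {p_{\alpha_i+1}(n-1)} .
\end{equation}
We shall use the identities
\begin{equation}\label{p}
 \alpha\,p_{\alpha+1}(n-1)=n\,p_\alpha(n),\qquad
 \alpha\,p_{\alpha+1}(n)=(n+\alpha)\,p_\alpha(n).
\end{equation}

\begin{lem}\label{Lpref}
This rule transfers every $\beta>0$ with $\beta\ne1$.
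\end{lem}

\begin{proof}
For $\alpha>0$, let $O_\alpha$ denote any formal power series whose $n$th
coefficient is $O(p_\alpha(n))$, or equivalently $O((n+1)^{\alpha-1})$.
Multiplication by $(1-z)^{-\alpha'}$, with $\alpha'\ge0$, turns $O_\alpha$
into $O_{\alpha+\alpha'}$. Integration turns $O_{\alpha+1}$ into
$O_\alpha$.

Suppose that
\[
 a(i,n)=\E\Bigl(a(i,n_0)+\sum_{j=1}^qa(j,n_j)\Bigr)+b(i,n),\qquad n\ge1,
\]
with $b(i,n)=O(n^\beta)$, and put $b(i,0):=a(i,0)$. Let
$A_i:=\sum_np_{\alpha_i}(n)a(i,n)z^n$, and define $B_i$ in the same way
from $b$. Thus $B_i=O_{\alpha_i+\beta}$. By \eqref{law} and \eqref{p}, the
recurrence reads
\[
 \frac{(A_i-B_i)'}{\alpha_i}=\frac{A_i}{1-z}
 +(1-z)^{-\alpha_i}\sum_{j=1}^q(1-z)^{\alpha_j-1}A_j .
\]
Substitute $A_i=B_i+\alpha_i(1-z)^{-\alpha_i}G_i$ and put
$G:=\sum_j\alpha_jG_j$. Since $(1-z)^{\alpha_j-1}B_j=O_{\beta+1}$ for every
$j$, we obtain
\begin{equation}\label{G}
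 G_i'=\frac G{1-z}+O_{\beta+1}.
\end{equation}
Averaging over $i$ shows that $G'$ satisfies the same equation. Let
$x(N):=[z^{N-1}]\,G/(1-z)$. Then $[z^{N-1}]\,G'=Dx(N)$, so
$(D-1)x(N)=O(N^\beta)$. By Lemma~\ref{Lfirst}(ii),
$G/(1-z)=c(1-z)^{-2}+O_{\beta+1}$ for some $c$. Integrating \eqref{G} now
gives $G_i=c(1-z)^{-1}+O_\beta$, and hence
\[
 A_i=c\,\alpha_i(1-z)^{-\alpha_i-1}+O_{\alpha_i+\beta}.
\]
By \eqref{p}, this says that $a(i,n)=c(n+\alpha_i)+O(n^\beta)$.
\end{proof}

\section{Proof of Theorem \ref{Tpref}}\label{Sproof2}

Fix $\bu\in\mathbb R^d$, and choose $f$ so that
$\bu\cdot\bZ_n=F(\Lambda_n)$. Let $X_{i,n}$ be the sum of $f$ over the
fringe subtrees rooted at the $n$ nodes created in the process $(i,n)$.

For $n\ge1$, $X_{i,n}$ is the sum of the corresponding variables for the
$q+1$ subprocesses and one extra term, which comes from the first node
created. If $\chi<0$, the subtree of that node has size $n$, so the extra
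term vanishes for $n>K$. If $\chi\ge0$, that node is the auxiliary node of
subprocess $1$. The extra term then depends only on this subprocess, and it
vanishes unless $n_1<K$. It therefore preserves the conditional
independence and changes each conditional cumulant by $O(1)$. In both
cases \eqref{follow} holds, and by Lemma~\ref{Lpref} we can apply
Proposition~\ref{Pcum} with $\gamma=\frac25$.

If $\chi\ge0$, the process $(1,n-1)$ builds $\Lambda_n$ with the auxiliary
node as its root. If $\chi<0$, the process $(1,n)$ builds $\Lambda_n$ below
the auxiliary node. So for $n>K$, $F(\Lambda_n)$ is distributed as $X_s$
for a state $s$ of size $W_n$. The existence of $\Sigma$ and the joint
normal limit follow as in Section~\ref{Sproof1}.

For the mean, let $y_k(n):=\E Y_{n,k}$. We claim the known formula (cf.\
\cite{Fuchs,RW})
\begin{equation}\label{y}
 y_k(n)=\frac{\kappa W_n}{W_kW_{k+1}},\qquad n>k\ge1.
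\end{equation}
A fringe subtree of size $k$ receives the next node with probability
$W_k/W_n$. The expected number of fringe subtrees of size $k$ that arise in
this step is $1=\kappa/W_1$ if $k=1$, and $W_{k-1}y_{k-1}(n)/W_n$ if
$k\ge2$. By induction on $k$, it equals $\kappa/W_k$ whenever $n\ge k$.
Thus
\[
 y_k(n+1)=\Bigl(1-\frac{W_k}{W_n}\Bigr)y_k(n)+\frac\kappa{W_k},
 \qquad n\ge k.
\]
Taking $n=k$ gives \eqref{y} for $y_k(k+1)$, and the general case follows
by induction on $n$.

By \eqref{y} and Lemma~\ref{Lfringe}(i), $\E\bZ_n=W_n\hbmu$ for large $n$,
with $\hbmu$ as in \eqref{mu3}. By \eqref{y} and Lemma~\ref{Lfringe}(ii),
$\bu'\Sigma\bu>0$ whenever $\bu\ne0$. \qed

\section{Proof of Theorem \ref{Tprot}}\label{Sproof3}

We return to the rule in Section~\ref{Ssplit}. The root of $\cT_{N-1}$ is
protected exactly when $N>m$ and no piece lies in $\{2,\dots,m\}$. This
event is determined by the pieces, so $X_N:=Z_{N-1}$ follows the rule.
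Proposition~\ref{Pcum} gives the normal limit, with
$\E Z_n=c_1n+O(n^\gamma)$ and $\sigma^2=c_2$.

For $a(N)=\E X_N$, the number $b(N)$ in \eqref{b} is the probability that
the root is protected. Counting compositions, we find
\[
 \sum_{N\ge m}\binom{N-1}{m-1}b(N)x^N
 =\Bigl(x+\frac{x^{m+1}}{1-x}\Bigr)^m-x^m .
\]
Multiply by $x^{-m}(1-x)^m/m$ and integrate over $(0,1)$. By the beta
integral,
\[
 \sum_N\frac{b(N)}{N(N+1)}
 =\frac1m\int_0^1\bigl((1-x+x^m)^m-(1-x)^m\bigr)\,dx .
\]
Expanding in powers of $1-x$ and $x^m$ and using the beta integral again,
we see from \eqref{c} that $c_1$ is the number $\mu$ in \eqref{mu2}.

Finally, take $a(N)=\Var X_N$. Then $b(N)=0$ for $N<m$, while for $N\ge m$,
\[
 b(N)=\Var\E(X_N\mid N_1,\dots,N_m)\ge0 .
\]
Moreover, $b(N)=O(N^{2\gamma})$ by \eqref{cum} and \eqref{add}. Hence
\eqref{c} gives $c_2>0$ unless $b\equiv0$, in which case every $X_N$ would
be constant. But $X_{2m}$ is positive when the pieces are
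$(m+1,1,\dots,1)$, and zero when they are $(m,2,1,\dots,1)$. \qed

\appendix
\section{The roots of $\phi_m$}\label{Aroots}

We verify the fact used in Section~\ref{Ssplit}. Let $y_0:=2.205$ and
$\pi_j:=\bigl((j+\frac12)^2+y_0^2\bigr)/(j+1)^2$. Direct evaluation gives
\[
 \sum_{j=1}^{25}\arctan\frac{y_0}{j+\frac12}=6.281\ldots<2\pi,
 \qquad
 \prod_{j=1}^{25}\pi_j=1.003\ldots>1 .
\]
Since $\pi_j>1$ for $j\le4$ and $\pi_j<1$ for $j\ge5$, it follows that
$\pi_1\cdots\pi_{m-1}>1$ for all $2\le m\le26$.

For such $m$, let $\lambda=x+iy$ with $x\ge\frac12$, and put
$P:=\prod_{j=1}^{m-1}(\lambda+j)$. If $|y|\ge y_0$, then
$|P/m!|^2\ge\pi_1\cdots\pi_{m-1}>1$. If $0<|y|<y_0$, then the sum of the
arguments of the factors has absolute value in $(0,2\pi)$, so $P$ is not a
positive real number. In neither case is $\lambda$ a root of $\phi_m$. On
the real half-line $[\frac12,\infty)$ we have $\phi_m'>0$ and
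$\phi_m(1)=0$. Hence $1$ is a simple root, and it is the only root with
real part at least $\frac12$.

\end{document}
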